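\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\eps}{\varepsilon}

\title{Stackable and Slantable Words in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halberstam and Schildkraut call a word $d$-stackable or $d$-slantable when its maximum concentration in a $d$-dimensional word search is as small or as large as its one-dimensional concentration allows. They showed that a $d$-slantable word of length $\ell$ has $d<8\log_2\ell+47$. We prove that $d<\log_2\ell$ once $d$ is large, which is optimal for almost every $\ell$. Outside one degenerate class of words, we show that for every $d\ge2$ the shortest length of a $d$-slantable word is exactly the least prime above $2^d$. We also answer their question about typical words: almost every word is stackable in all dimensions at once.
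\end{abstract}

\maketitle

\section{Introduction}

Patchell and Spiro \cite{PS} asked how often a given word can be made to appear in a word search. Alon and Kravitz \cite{AK} solved the problem in every dimension for words with distinct letters, and Halberstam and Schildkraut \cite{HS} began the study of arbitrary words.

Let $C_d(w)$ be the supremum number of appearances of $w$ per cell in a $d$-dimensional grid; precise definitions are in Section~\ref{sec:def}. By \cite[Proposition~1.3]{HS},
\begin{equation}\label{eq:basic}
3^{d-1}C_1(w)\le C_d(w)\le\frac{3^d-1}{2}C_1(w).
\end{equation}
The word $w$ is \emph{$d$-stackable} if the first inequality is an equality, and \emph{$d$-slantable} if the second is.

\begin{question}\label{qn}
Does a typical long word attain one of the bounds in \eqref{eq:basic}? How short can a $d$-slantable word be?
\end{question}

\subsection{Earlier results}

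The first half of Question~\ref{qn} is \cite[Question~9.4]{HS}. The stackable words found in \cite[Theorem~1.4]{HS} are short or highly structured. The main family consists of the words in which no letter occupies both an odd and an even position.

For the second half, \cite[Theorem~1.5]{HS} shows that a $d$-slantable word of length $\ell$ has $d<8\log_2\ell+47$, and that $\A\B^{\ell-1}$ is $d$-slantable when all prime factors of $\ell$ exceed $2^d$. Halberstam, Lee and Schildkraut \cite{HLS} recently proved that this condition on $\ell$ is also necessary for the associated modular queens problem, which concerns the single word $\A\B^{\ell-1}$.

Call a word \emph{tied} if the two one-dimensional constructions of \cite{HS} are equally good for it (see Section~\ref{sec:1d}). An example is $\mathsf{CROC}$. An untied word has only one extremal one-dimensional grid up to equivalence, while a tied word has infinitely many. A remark in \cite[Section~7]{HS} gives $d<\log_2\ell+1$ for untied $d$-slantable words, assuming that extremal grids exist.

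\subsection{Main results}

The \emph{letter graph} of $w$ joins two letters if they occur consecutively in $w$.

\begin{theorem}\label{thm:stack}
The following words are $d$-stackable for every $d$.
\begin{enumerate}[label=(\alph*)]
\item (Almost all words) A proportion $1-o(1)$ of the words of length $\ell$ over any fixed alphabet with at least two letters, as $\ell\to\infty$.
\item (Triangle-free words) All words whose letter graph has no loops and no triangles.
\end{enumerate}
\end{theorem}

In particular, almost every word fails to be $d$-slantable for all $d\ge2$. Part (b) extends \cite[Theorem~1.4(a)]{HS}, which is the case of a bipartite letter graph.

Let $p_d$ be the least prime greater than $2^d$.

\begin{theorem}\label{thm:slant}
Let $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item (Untied words) There is an untied $d$-slantable word of length $\ell$ if and only if $\ell\ge p_d$.
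\item (All words) Every $d$-slantable word has length greater than $2^{d-1}$. If $d$ is sufficiently large, every $d$-slantable word has length greater than $2^d$.
\end{enumerate}
\end{theorem}

Thus the shortest $d$-slantable word has length $(1+o(1))2^d$. Moreover, if $d$ is large and $p_d\le\ell<2^{d+1}$, then the largest dimension in which some word of length $\ell$ is slantable is exactly $\lfloor\log_2\ell\rfloor$. This covers all $\ell$ outside a set of density zero. We do not prove the bound $\ell\ge p_d$ for tied words, and our proof gives no explicit value for ``sufficiently large.''

\section{Definitions, techniques, and organization}\label{sec:def}

\subsection{Definitions and notation}

Throughout, $w=w(1)\cdots w(\ell)$ has at least two distinct letters, and $[\ell]=\{1,\dots,\ell\}$.
\begin{itemize}
\item A \emph{grid} is a labeling of $\prod_{i=1}^d\ZZ/n_i\ZZ$ by letters. We also view it as a periodic labeling of $\ZZ^d$. A \emph{direction} is a nonzero $v\in\{-1,0,1\}^d$, and a \emph{line} is a set $x+\ZZ v$.
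\item An \emph{appearance} of $w$ is a pair $(x,v)$ such that $x,x+v,\dots,x+(\ell-1)v$ spell $w$. We call these cells a \emph{copy} of $w$. The \emph{concentration} of $w$ is the number of appearances per cell, and $C_d(w)$ is its supremum over $d$-dimensional grids. A grid attaining the supremum is \emph{extremal}.
\item We write $N=2^d$, $\TT=\RR/\ZZ$, and $e(x)=e^{2\pi ix}$. Any two points of the cube $\{0,1\}^d$ differ by a direction. Put
\[Q(\theta)=\Big|\sum_{y\in\{0,1\}^d}e(\theta\cdot y)\Big|^2=N^2\prod_{i=1}^d\cos^2(\pi\theta_i)\qquad(\theta\in\TT^d).\]
We call $\theta$ \emph{dissociated} if the $N$ values $\theta\cdot y$ are distinct in $\TT$.
\end{itemize}

\subsection{Techniques and organization}

Section~\ref{sec:1d} collects one-dimensional facts. Section~\ref{sec:tri} reduces stackability in all dimensions to a problem in the triangular lattice, and Section~\ref{sec:local} solves that problem for random words by a local stability argument. Section~\ref{sec:fourier} proves Theorem~\ref{thm:slant}(a), combining the positivity of $Q$ with a divisibility argument from \cite{HLS}. Section~\ref{sec:tied} treats tied words, where the difficulty is that an optimal labeling need not be periodic. Section~\ref{sec:conc} lists what remains open.

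\section{One dimension}\label{sec:1d}

Let $\ell-a$ be the greatest length of a proper prefix of $w$ that is also a suffix. Let $\ell-b$ and $\ell-c$ be the lengths of the longest palindromic prefix and suffix of $w$, respectively. By \cite[Proposition~3.1]{HS}, $C_1(w)=2/a$ if $w$ is a palindrome, and otherwise
\[C_1(w)=\max\Big(\frac1a,\frac2{b+c}\Big).\]
We call $w$ \emph{tied} if $2a=b+c$. Tied words are not palindromes, and they satisfy $a\le\ell-1$.

\begin{lemma}\label{lem:cover}
In a one-dimensional grid, the number of appearances of $w$ is at most $C_1(w)$ times the number of cells covered by copies. The same holds for the number of covered edges, where an edge joins consecutive cells.
\end{lemma}

\begin{proof}
Deleting the uncovered cells destroys no appearance, which proves the first claim. The second is clear if all edges are covered. Otherwise, glue a maximal run of $r$ covered edges to its mirror image at both ends. This gives a grid of size $2r$ with at least twice as many appearances as the run.
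\end{proof}

\begin{lemma}\label{lem:perfect}
Let $w$ be $d$-slantable.
\begin{enumerate}[label=(\alph*)]
\item If $w$ is untied, there are an extremal one-dimensional grid $U$ of size $n$ and a grid of shape $(\ZZ/n\ZZ)^d$ whose lines are all translates of $U$ or of its reverse. Either $n\le\ell$, or $n\le2\ell-2$ and $U$ is invariant under a reflection.
\item If $w$ is tied, there are an integer $m$ with $1\le m\le a/2$, functions $g,\psi\colon\ZZ\to\RR$, and a translation-invariant random function $F\colon\ZZ^d\to\{0,1\}$ with the following properties. Every line of $F-m/a$ is a translate of
\begin{equation}\label{eq:line}
t\longmapsto g(t)+\sum_{j\in\ZZ}\eps_j\psi(t-ja)\qquad\text{for some signs }\eps_j=\pm1.
\end{equation}
The function $g$ has period $a$ and mean zero, and $\psi$ is supported in $[0,a)$ with values in $\{0,\pm\frac12\}$. For some $t_0\in\frac12\ZZ$, $g$ is even about $t_0$ and $\psi$ is odd about $t_0$.
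\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $w$ is not a palindrome. Order the copies on a line by their leftmost cells. Consecutive copies with the same orientation start at least $a$ apart. A backward copy starts at least $c$ after a preceding forward copy, and a forward copy starts at least $b$ after a preceding backward copy. Give each forward copy a \emph{mark} at its leftmost cell, and each backward copy a mark $(b-c)/2$ to the right of its leftmost cell. The gaps between marks are then at least $\Lambda=\min(a,(b+c)/2)=1/C_1(w)$. For a palindrome, mark the leftmost cells and put $\Lambda=a$.

By slantability, for each $\delta>0$ there is a grid in which marks have density at least $1/\Lambda-\delta$ in every direction. Gaps are multiples of $\frac12$, so those longer than $\Lambda$ occupy a proportion $O_\ell(\delta)$ of the total length. (A line without marks counts as one long gap.) Letting $\delta\to0$, we find arbitrarily large boxes that meet no long gap in any direction. By compactness, some labeling of $\ZZ^d$ has all gaps on all lines equal to $\Lambda$. Call such a labeling \emph{perfect}.

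If $w$ is a palindrome or $2a<b+c$, each line of a perfect labeling is covered by equally oriented copies at spacing $n=a$. If $w$ is not a palindrome and $2a>b+c$, the orientations alternate. Each line then has period $n=b+c\le2\ell-2$ and is symmetric under the reflection exchanging two consecutive copies. This proves (a).

Now let $w$ be tied. After reversing $w$ if necessary, $c\le a\le b$. Let $u$ be the $a$-periodic sequence with $u(t)=w(t+1)$ for $0\le t<\ell$, and put $u'(t)=u(\ell-b-1-t)$. The marks cut each line into blocks of length $a$. A block reads $u|_{[0,a)}$ after a forward mark and $u'|_{[0,a)}$ after a backward mark. The palindromic suffix gives $u=u'$ on $[c,\ell)$. So within $[0,a)$ the two sequences differ only on $[\ell-a,c)$, which is symmetric about $t_0=(a+\ell-b-1)/2$. Also $u'(t)=u(2t_0-t)$.

Choose a letter $A$ occurring $m\in[1,a/2]$ times per period of $u$. Put $g=\frac12(1_{u=A}+1_{u'=A})-m/a$, and let $\psi$ be the restriction of $\frac12(1_{u=A}-1_{u'=A})$ to $[0,a)$. The perfect labelings form a nonempty compact translation-invariant set, which therefore carries an invariant probability measure. Let $F$ be the indicator of $A$ in a labeling drawn from this measure.
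\end{proof}

\section{Reduction to the triangular lattice}\label{sec:tri}

Let $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(-1,-1)$. A \emph{triangular grid} is a periodic labeling of $\ZZ^2$ in which words are read only along $\pm u_1,\pm u_2,\pm u_3$.

\begin{proposition}\label{prop:tri}
If $w$ has concentration at most $2C_1(w)$ in every triangular grid, then $w$ is $d$-stackable for every $d$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a $d$-dimensional grid in which $w$ has concentration $\kappa$. Choose $v_1,v_2,v_3\in\{-1,0,1\}^d$ by taking, independently in each coordinate, a random permutation of $(-1,0,1)$. Then $v_1+v_2+v_3=0$, and each $v_i$ is uniformly distributed. Choose a cell $x$ uniformly and form the triangular grid $(i,j)\mapsto\Gamma(x+iv_1+jv_2)$. The zero vector yields no appearances, so the expected concentration of $w$ in this grid is $6\kappa/3^d$. Hence $\kappa\le3^{d-1}C_1(w)$.
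\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}(b)]
If all three edges of a unit triangle were covered by copies, its letters would form a loop or a triangle in the letter graph. So at most two thirds of the edges are covered, that is, at most two per cell. Apply Lemma~\ref{lem:cover} to each line, and then Proposition~\ref{prop:tri}.
\end{proof}

\section{Local analysis of random words}\label{sec:local}

In this section we prove Theorem~\ref{thm:stack}(a). Asymptotic notation refers to $\ell\to\infty$.

\subsection{Typical words}

Put $K=\lfloor\ell^{1/3}\rfloor$, $I=[-K,K]\cap\ZZ$, $k=|I|$, and $t=\lceil\log^2\ell\rceil$. A \emph{window} is a map $I\to[\ell]$ of the form $s\mapsto s_0\pm s$. Call $w$ \emph{typical} if it has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item For any $j\le t$ distinct windows $\rho_i$ and any letters $A_i$, at most $2^{-j}k+k^{2/3}$ elements $s\in I$ satisfy $w(\rho_i(s))=A_i$ for all $i$.
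\item Let $\rho\colon\ZZ\to\ZZ$ be an affine map of slope $0$, $\pm1$ or $\pm2$, other than the identity. Let $J\subset[\ell]$ be an interval with $|J|\ge K$. Then at most $0.6|J|$ elements $s\in J$ satisfy $\rho(s)\in[\ell]$ and $w(\rho(s))=w(s)$.
\item Let $x_1,\dots,x_t,y_1,\dots,y_t\in I$, and let $\rho_1,\dots,\rho_t,\sigma_1,\dots,\sigma_t$ be windows. Suppose the $t^2$ numbers $\rho_i(x_j)$ are distinct and $w(\rho_i(x_j))=w(\sigma_j(y_i))$ for all $i,j$. Then $\rho_i(x_j)=\sigma_j(y_i)$ for more than $0.9t^2$ pairs $(i,j)$.
\end{enumerate}

\begin{lemma}
A uniformly random word is typical with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Each property involves $\exp(O(\log^3\ell))$ choices of data, and we take a union bound.

The count in (T1) has mean at most $2^{-j}k+j^2$. It depends on at most $jk$ letters, each of which changes it by at most $j$. The bounded differences inequality \cite{McD} bounds the failure probability by $\exp(-k^{1/3-o(1)})$.

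For (T2), condition on $w(\rho(s))$ if $\rho$ is constant. The count has mean at most $|J|/2+1$. It depends on at most $2|J|$ letters, each of which changes it by at most $2$. So the failure probability is $\exp(-\Omega(K))$.

For (T3), consider the graph on $[\ell]$ with edges $\{\rho_i(x_j),\sigma_j(y_i)\}$. If the conclusion fails, then at least $0.1t^2$ vertices lie in components with two or more vertices. The probability that $w$ is constant on every component is then at most $2^{-0.05t^2}$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $w$ be typical and $\ell$ large. Let $X,Y\subset I$ satisfy $|X||Y|\ge0.3k^2$. Let $\rho_y$ $(y\in Y)$ and $\sigma_x$ $(x\in X)$ be windows with $w(\rho_y(x))=w(\sigma_x(y))$ for all $x,y$. Then there is a function $\pi(x,y)=\pi_0\pm x\pm y$ such that $\rho_y=\pi(\cdot,y)$ and $\sigma_x=\pi(x,\cdot)$, with at most $4t^3$ exceptions.
\end{lemma}

\begin{proof}
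Call the elements of $Y$ rows and those of $X$ columns. Suppose the rows use $j<t$ distinct windows and the columns use $j'<t$. The window $\sigma_x$ determines $w(\rho_y(x))$ for every $y$, so (T1) gives $|X|/k\le j'2^{-j}+o(1)$. Likewise $|Y|/k\le j2^{-j'}+o(1)$. Thus $|X||Y|/k^2\le\frac14+o(1)$, a contradiction. By symmetry, we may therefore fix $t$ rows with distinct windows.

Say that $x$ and $y$ are \emph{aligned} if $\rho_y(x)=\sigma_x(y)$. Call a column \emph{faithful} if it is aligned with more than $0.9t$ of the fixed rows. At most $2t^3$ columns are unfaithful. Indeed, otherwise we could greedily choose $t$ unfaithful columns making the $t^2$ values $\rho_y(x)$ distinct, since at each step at most $t^3+t^2$ columns are excluded. This would contradict (T3).

At least half of the fixed rows have a common slope $\delta$. For faithful $x$, put $\pi_x(x',y)=\sigma_x(y)+\delta(x'-x)$. A row of slope $\delta$ aligned with $x$ has $\rho_y=\pi_x(\cdot,y)$. Any two faithful columns are both aligned with at least $0.3t\ge2$ such rows, so all the $\pi_x$ equal one function $\pi$.

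The faithful columns thus have distinct windows. Fix $t$ of them and repeat the argument with rows and columns exchanged. All but $2t^3$ rows are aligned with two of these columns, and such rows satisfy $\rho_y=\pi(\cdot,y)$.
\end{proof}

\subsection{Regular cells}

Fix a typical word and a triangular grid. Let $B(x,r)$ denote a ball for the graph distance in the triangular lattice, and let $\kappa(x)\in\{0,1,2,3\}$ be the number of directions in which $x$ is covered by a copy. By Lemma~\ref{lem:cover} and Proposition~\ref{prop:tri}, it suffices to show that $\kappa$ has average at most $2$.

A \emph{chart} is an affine function $\pi\colon\ZZ^2\to\ZZ$ with slope $\pm1$ along two of $u_1,u_2,u_3$. These are the \emph{directions of $\pi$}; the third slope is $0$ or $\pm2$. The \emph{strip} of $\pi$ is $\pi^{-1}([\ell])$. A copy \emph{belongs} to $\pi$ if $\pi=i$ at its $i$th cell for all $i$. By (T2), distinct copies on a line share fewer than $K$ cells. Property (T2) also gives:
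\begin{itemize}
\item[$(*)$] If more than $60\%$ of a segment of at least $K$ cells of a copy $W$ is covered by copies belonging to $\pi$, then $W$ belongs to $\pi$.
\end{itemize}

Call $x$ \emph{regular} if, for some chart $\pi_x$, every cell of $B(x,1)$ lies in exactly two copies and both belong to $\pi_x$.

Two regular cells $x,x'$ on a common copy have the same chart. To see this, let $u$ be the direction of that copy and $u'$ the other direction of $\pi_x$. Regularity of $x'$ gives $\pi_x(x')=\pi_{x'}(x')\in[2,\ell-1]$. So the copy through $x+u'$ in direction $u$ also contains $x'+u'$, and hence belongs to both charts. The charts then agree on two parallel lines, so they are equal.

Tile $\ZZ^2$ by $\ell\times\ell$ boxes. We need two lemmas.

\begin{lemma}\label{lem:box}
There is an absolute $c_0>0$ such that every box $P$ satisfies
\[\sum_{x\in P}(\kappa(x)-2)\le-c_0\cdot\#\{\text{irregular cells in }P\}+o(\ell^2).\]
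\end{lemma}

\begin{lemma}\label{lem:triple}
There is an absolute $c_1>0$ such that, for large $\ell$, if $\kappa(x)=3$ then $B(x,100\ell)$ contains at least $c_1\ell^2$ irregular cells.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stack}(a) given Lemmas~\ref{lem:box} and~\ref{lem:triple}]
Call $\sum_{x\in P}(\kappa(x)-2)$ the excess of $P$. A box with positive excess has excess $o(\ell^2)$ and contains a cell with $\kappa=3$. By the two lemmas, some box within distance $O(\ell)$ has excess $-\Omega(\ell^2)$. Each box plays the latter role for $O(1)$ boxes, so for large $\ell$ the average excess is at most zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Call $x$ \emph{clean} if no copy has an endpoint in $B(x,3K)$. Only $O(\ell)$ copies come within distance $3K$ of $P$, so all but $O(K^2\ell)=o(\ell^2)$ cells of $P$ are clean. Reading indices modulo $3$, let $q_i(x)$ be the proportion of $s\in I$ for which $x+su_{i+1}$ is covered in direction $u_i$. Put $q=q_1+q_2+q_3$, so that $\sum_Pq=\sum_P\kappa+O(K\ell)$.

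Let $x$ be clean. In each direction, $k$ lines meet $B(x,K)$, and any two nonparallel ones cross inside $B(x,2K)$. Within $B(x,3K)$, each of these lines is either uncovered or covered entirely by exactly one copy in its direction. The covered proportion is $q_i(x)$.

Suppose $q(x)\ge1.95$, and say $q_1\ge q_2\ge q_3$. Then $q_1\ge0.65$ and $q_1q_2\ge q_1+q_2-1\ge0.3$. By Lemma~\ref{lem:two}, all but $o(k)$ of the copies on these lines in directions $u_1,u_2$ belong to one chart $\pi$. By $(*)$, a copy on one of the lines in direction $u_3$ would also belong to $\pi$, which is impossible. So $q_3=0$. Every cell of $B(x,K-1)$ is regular unless it is within distance $1$ of one of the $(2-q(x)+o(1))k$ lines in directions $u_1,u_2$ that are not covered by a copy belonging to $\pi$. Therefore
\[\#\{\text{irregular cells in }B(x,K-1)\}=O\big((2-q(x)+o(1))K^2\big),\]
with $q(x)\le2$. This bound is trivial when $q(x)<1.95$. Summing over the clean cells of $P$ proves the lemma.
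\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
Suppose, along a sequence with $\ell\to\infty$, that $\kappa(0)=3$ and $B(0,100\ell)$ has $o(\ell^2)$ irregular cells. Call a chart \emph{dominant} if its strip meets $B(0,\ell)$ and, in each of its two directions, all but $o(\ell)$ of the lines meeting $B(0,10\ell)$ carry a copy belonging to it. All error terms below are uniform.

\emph{Step 1: dominant strips cover all but $o(\ell^2)$ cells of $B(0,\ell)$.}
Each cell lies in at most six copies. So all but $o(\ell^2)$ cells $z\in B(0,\ell)$ are regular and lie on a copy with at least $0.9\ell$ regular cells. We show that $\pi=\pi_z$ is dominant for such $z$.

Call the lines in the two directions of $\pi$ rows and columns. Color such a line red if it contains a regular cell with chart $\pi$. A red line carries a copy belonging to $\pi$, and this copy is its whole intersection with the strip. Hence a cell of the strip where a red line crosses a non-red line is irregular.

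Split the rows and the columns meeting $B(0,20\ell)$ into groups of $\lfloor\ell/10\rfloor$ consecutive lines. Call a row group and a column group adjacent if all their crossings lie in the strip. If a group is at least half red, then all but $o(\ell)$ lines in every adjacent group are red. The copy through $z$ supplies a group that is at least half red. Every group meeting $B(0,10\ell)$ is reached from it by $O(1)$ adjacencies, so $\pi$ is dominant.

\emph{Step 2: all dominant charts have the same linear part, up to sign.}
Two dominant charts $\pi,\pi'$ share a direction $u$. Replacing $\pi'$ by $\ell+1-\pi'$ if necessary, the difference $\pi-\pi'$ is constant on lines in direction $u$, and is at most $7\ell$ in absolute value at $0$. If it is not constant, it changes by a fixed nonzero integer of absolute value at most $4$ from each line to the next. Then $0<|\pi-\pi'|\le\ell/2$ on $\Omega(\ell)$ lines meeting $B(0,10\ell)$. Most of these lines carry two distinct copies sharing at least $\ell/2$ cells, which is impossible.

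\emph{Step 3: conclusion.}
Let $\lambda$ be the common linear part, say with directions $u_1,u_2$. Each dominant strip is $\lambda^{-1}(J)$ for an interval $J$ of $\ell$ integers. By Step 1, these intervals cover all but $o(\ell)$ integers in $[-2\ell/3,2\ell/3]$.

Let $W$ be a copy through $0$ on which $\lambda$ is not constant. Take a segment of $W$ that contains $0$ and has $\lfloor\ell/3\rfloor$ cells. Some dominant strip comes within $o(\ell)$ of its midpoint, and so contains a subsegment with at least $\ell/7$ cells. By $(*)$, $W$ belongs to the corresponding chart.

Applied to the copy through $0$ in direction $u_1$, this shows that $0$ lies in the strip of a dominant chart $\pi$. The copy through $0$ in direction $u_3$ cannot belong to a dominant chart, so $\lambda$ is constant on it. It therefore lies inside the strip of $\pi$. By $(*)$ it belongs to $\pi$, a contradiction.
\end{proof}

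\section{Fourier analysis and untied words}\label{sec:fourier}

We now prove Theorem~\ref{thm:slant}(a). For $2\le d\le16$, the values of $p_d-2^d$ are
\[1,\ 3,\ 1,\ 5,\ 3,\ 3,\ 1,\ 9,\ 7,\ 5,\ 3,\ 17,\ 27,\ 3,\ 1.\]
Dusart \cite{Dus} proved that $(x,x+x/\ln^3x]$ contains a prime whenever $x\ge89693$. Together these facts give
\begin{equation}\label{eq:primes}
2p_d-4<\min\big(3N,\,N^{3/2}\big)\quad(d\ge2),\qquad p_d-N\le0.09N/d\quad(d\ge10).
\end{equation}

Let $F\colon(\ZZ/n\ZZ)^d\to\{0,1\}$ have sum $m$ on every line, and put $f=F-m/n$. Index the characters by $\xi\in(\frac1n\ZZ/\ZZ)^d$, and let $\hat f(\xi)=\EE_xf(x)e(-\xi\cdot x)$. Since $f$ sums to zero on every line, $\hat f$ is supported on dissociated $\xi$.

The next lemma is the argument of \cite[Section~3]{HLS}, applied to a prime power and a general line sum.

\begin{lemma}\label{lem:div}
Every prime power $q<N$ that divides $n$ also divides $m$.
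\end{lemma}

\begin{proof}
Take distinct $y_0,\dots,y_q\in\{0,1\}^d$. For $\xi$ in the support of $\hat f$, the numbers $z_i=e(\xi\cdot y_i)$ are distinct $n$th roots of unity. By Lagrange interpolation,
\[\sum_{\substack{k_0,\dots,k_q\ge0\\k_0+\dots+k_q=n-q}}z_0^{k_0}\cdots z_q^{k_q}=\sum_i\frac{z_i^n}{\prod_{j\ne i}(z_i-z_j)}=\sum_i\frac1{\prod_{j\ne i}(z_i-z_j)}=0.\]
So the $\binom nq$ values $f(\sum k_iy_i)$ sum to zero, and $\frac mn\binom nq=\frac mq\binom{n-1}{q-1}$ is an integer. By Lucas's theorem, $\binom{n-1}{q-1}$ is coprime to $q$.
\end{proof}

Suppose further that every line of $F$ is the indicator of a translate of $D$ or $-D$, where $D\subset\ZZ/n\ZZ$ and $1\le m=|D|\le n/2$. Define
\[\lambda_k=|D\cap(D+k)|,\quad R(k)=\lambda_k-\frac{m^2}n,\quad V=m-\frac{m^2}n,\quad \eta=\frac V{N-1},\quad s_k=R(k)+\eta.\]
The measure $\mu=n|\hat f|^2$ has total mass $V$, and $\int e(k\xi\cdot v)\,d\mu=R(k)$ for every direction $v$. Expanding $Q$, and using $\sum_kR(k)=0$, we obtain
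\begin{equation}\label{eq:cube}
N(N-1)s_k=\int Q(k\xi)\,d\mu\ge0,\qquad\sum_{k\ne0}s_k=(n-N)\eta.
\end{equation}

\begin{lemma}\label{lem:prime}
If $n\le2p_d-4$, then $n$ is a prime and $n\ge p_d$.
\end{lemma}

\begin{lemma}\label{lem:sym}
If $n\le2p_d-4$ and $D=-D$, then $m=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slant}(a) given Lemmas~\ref{lem:prime} and~\ref{lem:sym}]
Let $\ell\ge p=p_d$, and let $w$ be the prefix of length $\ell$ of $\A\B^{p-1}\A\B^{p-1}\cdots$. Following \cite[Section~8]{HS}, place $\A$ where $\sum_i2^{i-1}x_i\equiv0\pmod p$ and $\B$ elsewhere. On every line $w$ has concentration $2/p$. Since $C_1(w)\le C_1(\A\B^{p-1})=2/p$, the word is $d$-slantable. It is untied because $1/C_1(w)=p/2$ is not an integer.

Conversely, suppose $w$ is untied and $d$-slantable with $\ell<p_d$. Take $U$ from Lemma~\ref{lem:perfect}(a), so that $n\le2p_d-4$. Apply the two lemmas to the letters occurring at most $n/2$ times in $U$. By Lemma~\ref{lem:prime}, $n$ is an odd prime greater than $\ell$, so $U$ is invariant under a reflection. By Lemma~\ref{lem:sym}, each such letter occurs only at the unique fixed point of the reflection. So, after renaming letters, $U$ is $\A\B^{n-1}$ and $w=\B^i\A\B^j$. But $w$ has concentration $2/n$ in $U$ and $2/\ell>2/n$ in the cyclic grid $\A\B^{\ell-1}$. This contradicts the extremality of $U$.
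\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
By \eqref{eq:primes}, $\eta\le n/(4(N-1))<1$. Some $R(k)$ is negative, and \eqref{eq:cube} places it in $(-1,0)$. Hence $n\nmid m^2$. So some prime power $p^r$ exactly dividing $n$ has $p^{\lceil r/2\rceil}\nmid m$, and Lemma~\ref{lem:div} gives $p^{\lceil r/2\rceil}\ge N$. If $r\ge2$, then $n\ge N^{3/2}$, contrary to \eqref{eq:primes}. Thus $p\ge p_d$, and $n<2p_d$ forces $n=p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
We know that $n\ge5$ is prime. Suppose $m=2$, so that $D=\{\pm k/2\}$ for some $k\ne0$. Take $x$ with $F(x)=1$. Then $F=1$ at one of $x\pm k(1,1,0,\dots,0)$ and at one of $x\pm k(1,-1,0,\dots,0)$. These two cells are $2k$ apart along a coordinate line. This is impossible, since $2k\notin\{0,\pm k\}$.

Now suppose $m\ge3$. If some $\lambda_k$ were zero, then $s_k\ge0$ would give $n\ge mN\ge3N$. So every $\lambda_k$ is positive. Since $\lambda_k$ counts the pairs in $D^2$ with sum $k$, it is odd exactly when $k/2\in D$. Among the nonzero $k$, this holds for $m'=2\lfloor m/2\rfloor$ values and fails for at least $m'$ values. It follows that $m(m-1)=\sum_{k\ne0}\lambda_k\ge2(n-1)-m$, so
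\begin{equation}\label{eq:msize}
m^2\ge2n-2.
\end{equation}
The numbers $s_k$ are nonnegative and differ by integers, so $s_k\ge1$ whenever $\lambda_k$ has the opposite parity to the least $\lambda_k$. By \eqref{eq:cube}, $m'\le(n-N)\eta$. With $\tau=n-2N+1$, this gives
\begin{equation}\label{eq:parity}
\frac{m'}m\le\frac{(n-N)(n-m)}{n(N-1)},\qquad\frac{m^2}n-1\le\tau\eta.
\end{equation}
In particular $\tau>0$, so $2N<n\le2p_d-5$.

For $d\le9$ this leaves five cases. In the table, $m_0$ is the least $m$ allowed by \eqref{eq:msize}, and $m_1$ is the least odd number that is at least $m_0$.
\[\begin{array}{c|ccccc}
(N,n)&(8,17)&(32,67)&(128,257)&(512,1031)&(512,1033)\\\hline
m_0&6&12&23&46&46\\
m_1&7&13&23&47&47\\
\frac{(n-N)(n-m_1)}{n(N-1)}<&0.76&0.91&0.93&0.97&0.974
\end{array}\]
In each case the right side of the first inequality in \eqref{eq:parity} is less than $1$ at $m_0$, so $m$ is odd. The left side is then at least $1-1/m_1$, which exceeds the last entry in the column. This is a contradiction.

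Let $d\ge10$, so that $\tau<0.18N/d$ and $n\le2.02N$ by \eqref{eq:primes}. Choose $k\ne0$ with $s_k\ge1$; then $R(k)\ge0$. For $\xi$ in the support of $\mu$, the point $\theta=k\xi$ is dissociated. Represent it in $(-\frac12,\frac12)^d$. We use the variance argument of Erd\H os and Moser \cite{EM}. The $N$ numbers $\theta\cdot y$ are distinct multiples of $1/n$, so their variance $|\theta|^2/4$ is at least $(N^2-1)/(12n^2)$. Hence
\[\sum_i\tan^2(\pi\theta_i)\ge\frac{\pi^2(N^2-1)}{3n^2}\ge0.8.\]
On the other hand, $Q(\theta)\tan^2(\pi\theta_i)=|\sum_y(-1)^{y_i}e(\theta\cdot y)|^2$, and its integral against $\mu$ is $N(V-R(k))\le NV$. With \eqref{eq:cube}, this gives $0.8N(N-1)\le dNV$, that is, $\eta\ge0.8/d$. Finally, \eqref{eq:msize}, \eqref{eq:parity} and $m\ge(N-1)\eta$ yield
\[\tau\ge\frac{0.49m^2}{n\eta}\ge\frac{0.49(N-1)^2\eta}n>\frac{0.19N}d,\]
a contradiction.
\end{proof}

\section{Tied words}\label{sec:tied}

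It remains to prove Theorem~\ref{thm:slant}(b) for tied words. Since $\ell\ge a+1$, it suffices to show that $a\ge N/2$ always, and that $a\ge N$ for large $d$. The plan for the second claim is as follows.
\begin{enumerate}
\item If $a<N$, then $\psi$ is large and spread out.
\item Unless every line has period $2a$, the autocorrelation of $\psi$ is small in $\ell^1$.
\item An odd function cannot have both properties, so every line has period $2a$.
\item Lemma~\ref{lem:div} and a short algebraic argument rule out the periodic case.
\end{enumerate}
All implied constants in this section are absolute.

\subsection{Correlations}

Take $F,g,\psi,m$ from Lemma~\ref{lem:perfect}(b), and put $f=F-m/a$. Let $\mu$ be the positive measure on $\TT^d$ with $\int e(\xi\cdot x)\,d\mu=a\,\EE f(0)f(x)$. Its mass is $V=m(1-m/a)$. Define
\[G(k)=\sum_{t\bmod a}g(t)g(t+k),\quad\Psi(k)=\sum_t\psi(t)\psi(t+k),\quad\hat\psi(\theta)=\sum_t\psi(t)e(t\theta),\]
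and $\hat g(j/a)=\sum_{t\bmod a}g(t)e(jt/a)$. Then $V=G(0)+\Psi(0)$.

Let $v$ be the difference of a random pair of distinct points of $\{0,1\}^d$. Let $\nu$ be the image of $\mu$ under $\xi\mapsto\xi\cdot v$, averaged over $v$. The marks determine the blocks and signs in \eqref{eq:line} for the line $\ZZ v$; we number the blocks so that block $0$ contains the origin. By translation invariance, the position of the origin in its block is uniform and independent of the signs, and the signs are stationary. Put $\gamma_j=\EE\eps_0\eps_j$, also averaged over $v$. Since $g$ is even and $\psi$ is odd about $t_0$, the cross terms cancel, and
\begin{equation}\label{eq:R}
R(k):=\int e(k\theta)\,d\nu=G(k)+\sum_j\gamma_j\Psi(k-ja).
\end{equation}
Equivalently, $\nu=\nu_G+|\hat\psi|^2\rho$. Here $\nu_G$ has mass $|\hat g(j/a)|^2/a$ at $j/a$, and $\rho$ is the probability measure on $\TT$ that is invariant under translation by $1/a$ and has $\int e(ja\theta)\,d\rho=\gamma_j$. In particular $\nu(\{0\})=0$, so $\mu$-almost every $\xi$ is dissociated.

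As in \eqref{eq:cube}, $s_k:=R(k)+V/(N-1)\ge0$. We have $\sum_{k=1}^{a-1}G(k)=-G(0)$ and $\sum_{k=1}^{a-1}\Psi(k)=-\Psi(0)/2$, so
\begin{equation}\label{eq:slack}
\sum_{k=1}^{a-1}s_k=\frac{a-N}{N-1}V+\frac{1-\gamma_1}2\Psi(0),\qquad s_a+2\sum_{k=1}^{a-1}s_k=\frac{2a-N}{N-1}V.
\end{equation}
The second identity proves that $a\ge N/2$. \emph{For the rest of the section, assume $a<N$.}

Put $\Psi^-(k)=\Psi(k)-\Psi(a-k)$. For $0<k<a$ we have $s_k-s_{a-k}=(1-\gamma_1)\Psi^-(k)$. So the first identity in \eqref{eq:slack} gives
\begin{equation}\label{eq:nega}
\gamma_1<1,\qquad\sum_{k=1}^{a-1}|\Psi^-(k)|<\Psi(0).
\end{equation}

\begin{lemma}\label{lem:spread}
We have $\Psi(0)\ge m/4$ and $4m^2\ge a$. Along any sequence of such words with $d\to\infty$, every weak limit of the probability measures $\Psi(0)^{-1}\sum_t\psi(t)^2\delta_{(t-t_0)/a}$ is absolutely continuous.
\end{lemma}

\begin{proof}
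Since $a<N$, a dissociated $\xi$ has $a\xi\ne0$. Pairing the points of the cube along a coordinate where $a\xi_i\ne0$, we see that $a\xi\cdot v=0$ with probability at most $\frac12$. Hence $G(0)\le\nu(\frac1a\ZZ)\le V/2$, and $\Psi(0)\ge V/2\ge m/4$.

On each line, $F$ is supported on a translate of a fixed set of at most $2m$ residue classes modulo $a$. If $4m^2<a$, then some $k$ has $R(k)=-m^2/a$. Then $s_k\ge0$ gives $a\ge mN$, which is false.

For $j\not\equiv0\pmod a$, \eqref{eq:R} gives
\[\sum_{k=1}^{a-1}s_k\cos\frac{2\pi jk}a=|\hat g(j/a)|^2-G(0)+\frac{1+\gamma_1}2\big(|\hat\psi(j/a)|^2-\Psi(0)\big)-\frac V{N-1}.\]
By \eqref{eq:slack}, it follows that $|\hat g(j/a)|^2=O(m)$. Since $m\to\infty$, the probability measures $\frac1m\sum_{t\bmod a}(g(t)+m/a)\delta_{(t-t_0)/a}$ converge to Lebesgue measure on $\TT$. As $F\ge0$, we have $|\psi|\le g+m/a$. Thus $\psi^2/\Psi(0)\le2(g+m/a)/m$, which proves the last claim.
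\end{proof}

The next two lemmas carry out steps (2) and (3).

\begin{lemma}\label{lem:defect}
If $\gamma_2<1$, then $\sum_k|\Psi(k)|=O(\Psi(0))$.
\end{lemma}

The bound does not depend on $1-\gamma_2$, so it detects even very rare failures of periodicity.

\begin{lemma}\label{lem:odd}
Let $\psi_i$ be odd real functions on $\ZZ$ or on $\ZZ+\frac12$, supported in $[-a_i/2,a_i/2]$, with $\|\psi_i\|_2=1$ and $\|\psi_i*\psi_i\|_1\le M$ for a fixed $M$. Then the measures $\sum_t\psi_i(t)^2\delta_{t/a_i}$ do not converge weakly to an absolutely continuous measure.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slant}(b) given Lemmas~\ref{lem:defect} and~\ref{lem:odd}]
Suppose there are tied $d$-slantable words with $a<N$ for arbitrarily large $d$. After centering $\psi$ at $t_0$, we have $\psi*\psi=-\Psi$. So Lemmas~\ref{lem:spread}, \ref{lem:defect} and~\ref{lem:odd} show that $\gamma_2=1$ once $d$ is large. Then almost surely every line has period $2a$, and $F$ descends to $(\ZZ/2a\ZZ)^d$ with line sums $2m$. Some prime power divides $2a$ but not $2m$, and by Lemma~\ref{lem:div} it is at least $N$. Since $2a<2N$, this forces $2a=N$.

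Now \eqref{eq:slack} gives $s_k=0$ for $0<k<a$, and hence $\Psi^-(k)=0$ for these $k$. Put $\omega=e(1/2a)$ and $z=\sum_t2\psi(t)\omega^t$. Then $z\bar z=4\Psi(0)$, and $\bar z=-\omega^{-2t_0}z$ since $\psi$ is odd about $t_0$. So $z^2$ is a unit multiple of the integer $4\Psi(0)$.

As $a$ is a power of $2$, the elements $1,\omega,\dots,\omega^{a-1}$ form an integral basis of $\mathbb Q(\omega)$. The coordinates of $z$ lie in $\{0,\pm1\}$ and are not all zero, so no rational prime divides $z$. Thus $4\nmid z^2$. Odd primes are unramified in $\mathbb Q(\omega)$, so none of them divides $z^2$. We conclude that $4\Psi(0)\le2$, contradicting Lemma~\ref{lem:spread} for large $d$.
\end{proof}

\subsection{Detecting nonperiodicity}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
For $\xi\in\TT^d$, let $\zeta\in[-\frac12,\frac12]^d$ represent $2a\xi$, and define
\[X_k(\xi)=2Q(k\xi)-Q(k\xi+\zeta)-Q(k\xi-\zeta).\]
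Put $\beta_0=2-2\gamma_2>0$ and $\beta_1=\gamma_1-\gamma_3$. By \eqref{eq:R}, for $0\le k<a$,
\begin{equation}\label{eq:X}
\int X_k\,d\mu=N(N-1)\big(\beta_0\Psi(k)+\beta_1\Psi(a-k)\big).
\end{equation}
Since the $\eps_j$ are signs, $|\beta_1|\le\EE|\eps_1-\eps_3|=\beta_0/2$.

\emph{A pointwise bound.} Let $E(\xi)$ count the ordered pairs of distinct $y,y'\in\{0,1\}^d$ for which $\xi\cdot(y-y')$ is within $1/(4a)$ of $0$. For any coefficients with $|b_y|\le1$,
\begin{equation}\label{eq:sieve}
\sum_{k=0}^{a-1}\Big|\sum_yb_ye(k\xi\cdot y)\Big|^2=O\big(a(N+E(\xi))\big).
\end{equation}
Indeed, majorizing by the Fej\'er kernel bounds the left side by $O(a)\sum_{y,y'}(1+a^2\|\xi\cdot(y-y')\|^2)^{-1}$, where $\|\cdot\|$ is the distance to $\ZZ$. Cut $\TT$ into $4a$ equal arcs, the $j$th containing $n_j$ of the points $\xi\cdot y$. The double sum is $O(\sum n_j^2)$, and $\sum n_j^2\le N+E(\xi)$.

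Let $Q_i(\theta)=|\sum_{y:\,y_i=0}e(\theta\cdot y)|^2$. Differentiating $\log Q$ twice gives
\[\partial_\zeta^2Q\ge-2\pi^2Q\sum_i\zeta_i^2\sec^2(\pi\theta_i)=-8\pi^2\sum_i\zeta_i^2Q_i,\]
and the outer inequality extends to the zeros of $Q$ by continuity. By Taylor's formula,
\[X_k\le8\pi^2\sum_i\zeta_i^2\int_{-1}^1Q_i(k\xi+r\zeta)\,dr.\]
Also $X_k\le2Q(k\xi)$, and $X_0\ge2N^2(1-e^{-\pi^2|\zeta|^2})$. Write $x_+=\max(x,0)$. Using \eqref{eq:sieve} and $a<N$, we obtain
\begin{equation}\label{eq:pointwise}
\sum_{k=0}^{a-1}(X_k)_+=O\big(\min(1,|\zeta|^2)\,a(N+E)\big)=O(X_0+aE).
\end{equation}

\emph{The integral of $E$.} Put $h(\theta)=\sum_t\psi(t)\sin(2\pi(t-t_0)\theta)$, so that $|h|=|\hat\psi|$. If $\theta$ is an odd multiple of $1/(2a)$, then \eqref{eq:nega} gives
\[h(\theta)^2=\Psi(0)+\sum_{k=1}^{a-1}\Psi^-(k)e(k\theta)\le2\Psi(0).\]
For $|x|\le\frac14$, expand $\sin(2\pi xs)=\sum_{j\ge0}b_j\sin((2j+1)\pi s)$ on $|s|\le\frac12$. Integrating by parts twice gives $b_j=O(|x|/(j+1)^2)$; the first boundary term vanishes because $\cos((2j+1)\pi/2)=0$. Taking $x=a\theta$ and $s=(t-t_0)/a$, we get $h(\theta)=\sum_jb_jh((2j+1)/2a)$. Hence, for $|\theta|\le1/(4a)$,
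\[|\hat\psi(\theta)|^2=O\big(a^2\theta^2\Psi(0)\big)=O\big(|1-e(2a\theta)|^2\Psi(0)\big).\]
The measure $\nu_G$ vanishes on this interval. The measure $|1-e(2a\theta)|^2\rho$ has mass $\beta_0$ and is invariant under translation by $1/a$. Therefore
\[\int E\,d\mu=N(N-1)\,\nu\big([-\tfrac1{4a},\tfrac1{4a}]\big)=O\big(N^2\beta_0\Psi(0)/a\big).\]

Integrate \eqref{eq:pointwise}, use \eqref{eq:X}, and divide by $N(N-1)\beta_0$. With $\beta=\beta_1/\beta_0$, we find
\[\sum_{k=1}^{a-1}\big(\Psi(k)+\beta\Psi(a-k)\big)_+=O(\Psi(0)).\]
Without the positive parts, the sum equals $-(1+\beta)\Psi(0)/2$. So the sum of the absolute values is also $O(\Psi(0))$. Since $|\beta|\le\frac12$, that sum is at least $\frac12\sum_{k=1}^{a-1}|\Psi(k)|$.
\end{proof}

\subsection{Odd functions with small autocorrelation}

The last proof rests on the classical principle that an analytic root of an almost periodic function is almost periodic; see Bohr and Flanders \cite{BF}. We prove the form we need.

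\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Suppose the measures converge to $\sigma$. Let $\Theta$ be uniform on $[0,1]$, and define the random entire functions
\[h_i(s)=\sum_t\psi_i(t)\sin\big(2\pi t(\Theta+s/a_i)\big).\]
For real $s$ we have $\EE h_i(0)h_i(s)=\sum_t\psi_i(t)^2e(ts/a_i)$. Moreover
\[h_i(s)^2=-\sum_k(\psi_i*\psi_i)(k)\,e(k\Theta)\,e(ks/a_i).\]
So $|h_i(s)|\le\sqrt Me^{\pi|\operatorname{Im}s|}$ for all complex $s$. The entire functions obeying this bound form a compact metrizable space under locally uniform convergence.

Order the terms by decreasing modulus, padding with zeros, to write $h_i(s)^2=\sum_{j\ge1}c_{ij}e(\lambda_{ij}s)$. The $\lambda_{ij}\in[-1,1]$ are deterministic. The $c_{ij}$ are orthogonal random variables with $\sum_j|c_{ij}|\le M$ and $|c_{ij}|\le M/j$. For real $s$, the terms with $j>J$ thus contribute at most $M^2/J$ in mean square.

Pass to a subsequence along which each $\lambda_{ij}$ converges and $(h_i,c_{i1},c_{i2},\dots)$ converges in law. The limit is a random entire function $h$, real on $\RR$, with
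\[h(s)^2=\sum_jc_je(\lambda_js),\qquad\sum_j|c_j|\le M,\qquad\EE h(0)h(s)=\hat\sigma(s)\qquad(s\in\RR).\]
By Dirichlet's theorem, choose $T_r\to\infty$ with $e(\lambda_jT_r)\to1$ for every $j$. We claim that $h(2T_r)\to h(0)$ almost surely.

Fix a sample $h\ne0$, and let $\Omega$ be the closure of its set of real translates. This set is compact and connected. Each $\phi\in\Omega$ has $\phi^2=\sum_jc_j'e(\lambda_js)$ with $|c_j'|=|c_j|$, and $\phi^2$ has the same mean value as $h^2$. That mean is positive, because $h^2$ is almost periodic, nonnegative and nonzero. So $0\notin\Omega$, and the distance from $\phi$ to $-\phi$ is bounded below on $\Omega$.

We have $\phi(\cdot+T_r)^2-\phi^2\to0$ uniformly on $\RR$ and uniformly in $\phi\in\Omega$. Entire functions with equal squares agree up to a global sign. By compactness, the distance from $\phi(\cdot+T_r)$ to $\{\phi,-\phi\}$ therefore tends to $0$ uniformly on $\Omega$. Since $\Omega$ is connected, for large $r$ the nearer sign $\delta_r$ is the same for all $\phi$. Taking $\phi=h(\cdot+T_r)$ and then $\phi=h$ gives
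\[h(2T_r)=\delta_rh(T_r)+o(1)=h(0)+o(1),\]
as claimed.

By dominated convergence, $\hat\sigma(2T_r)\to\EE h(0)^2=1$. By the Riemann--Lebesgue lemma, $\sigma$ is not absolutely continuous.
\end{proof}

\section{Conclusion and directions for future work}\label{sec:conc}

Theorem~\ref{thm:slant} falls short of an exact answer only for tied words. For large $d$ the undecided lengths are $2^d<\ell<p_d$, and for the remaining $d$ they lie in the range $2^{d-1}<\ell<p_d$.

\begin{question}
Does every tied $d$-slantable word, for $d\ge2$, have length at least $p_d$?
\end{question}

Proposition~\ref{prop:tri} does not apply to $\A\B\B$. The triangular grid with $\A$ on $\{(i,j):3\mid i+j\}$ and $\B$ elsewhere gives that word concentration $3C_1(\A\B\B)$. So \cite[Question~9.2]{HS}, which asks whether $\A\B\B$ is stackable in every dimension, is not settled by our methods.

\begin{question}
Which words have concentration at most $2C_1(w)$ in every triangular grid?
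\end{question}

\end{document}
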